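# Quotients meet Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavenaghi, Katzarkov and Kontsevich used the theory of atoms to prove that the involution $(12)(34)$ of a smooth invariant hypersurface of multidegree $(1,1,1,1)$ in $(\mathbb P^1)^4$ is not linearizable. We give a short proof, valid for every such hypersurface, without Gromov–Witten theory or mirror symmetry. The quotient by the involution is birational to a smooth intersection of two quadrics. A count of exceptional divisors shows that the associated curve of genus $2$ obstructs linearization.

## 1. Introduction

We work over $\mathbb C$. A variety $X$ of dimension $n$ is *rational* if it admits a birational map to $\mathbb P^n$. When a finite group $G$ acts on $X$, one can ask that this map be equivariant for some linear action on $\mathbb P^n$. If such a map exists, the action is called *linearizable*.

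Obstructions to linearizability are usually found by following some quantity through equivariant blowups. The modular symbols of [KPT23] follow the fixed locus and its normal weights. The method of Clemens and Griffiths [CG72], in its equivariant form [CTZ24, CTT24], follows the intermediate Jacobian $\mathrm J(X)$ of a threefold. The atoms of [KKPY25], made equivariant in [CKK25], follow the spectral decomposition of quantum cohomology.

Our purpose is to prove the first main theorem of [CKK25] by classical means.

**Theorem A** (= Theorem 3.5). *Let $X\subset(\mathbb P^1)^4$ be a smooth hypersurface of multidegree $(1,1,1,1)$ preserved by the permutation $\sigma=(12)(34)$ of the factors, and let $G=\langle\sigma\rangle$. Then $X$ is not $G$-birational to $\mathbb P^3$ with any regular $G$-action.*

As in [CKK25], this settles the question for all groups of permutations of the factors.

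**Corollary B** (= Corollary 3.6). *Let $G<\mathcal S_4$ permute the factors of $(\mathbb P^1)^4$ and preserve a smooth hypersurface $X$ of multidegree $(1,1,1,1)$. The action on $X$ is linearizable if and only if $G$ fixes one of the four indices.*

The proof in [CKK25] uses non-archimedean F-bundles, Iritani's blowup theorem [Iri23], and a quantum spectrum obtained from a Landau–Ginzburg mirror. The later account [CKK26, §6.2] also uses atoms, and we know of no earlier proof that avoids them. Kresch, Tanimoto and Tschinkel [KTT25] recovered several other applications of [CKK25] by comparing $\mathrm J(X)$ with the fixed locus. In Theorem A both of these are elliptic curves, and for involutions their symbols attached to elliptic curves vanish [KTT25, Example 4.2].

We compare $\mathrm J(X)$ instead with the intermediate Jacobian of a smooth model of $X/G$. Three integers are involved:

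- $n(Y)$ counts the indecomposable factors of dimension $2$ of $\mathrm J(Y)$;
- $n_G(X)$ is an equivariant version of this count, which vanishes when $\dim \mathrm J(X)\le 1$;
- $c(\psi)$ counts, with signs, the exceptional divisors of irregularity $2$ of a birational map $\psi$.

**Theorem C** (= Theorem 2.4). *Let $X$ and $Y$ be smooth projective rational threefolds, let a finite cyclic group $G$ act on $X$, and let $\psi\colon X/G\dashrightarrow Y$ be birational. If $X$ is $G$-birational to $\mathbb P^3$ with a regular $G$-action, then*
$$n(Y)=n_G(X)+c(\psi).$$

To apply this, we view a point of $X/G$ as an unordered pair of points on a quadric surface and send it to the line through them. These lines form a smooth intersection of two quadrics $Y\subset\mathbb P^5$, for which the equality would read $1=0+0$.

The number $c(\psi)$ is a specialization of the motivic invariant of Lin and Shinder [LS24, §2]. For the trivial group, Proposition 2.3 below is a case of their formula relating that invariant to intermediate Jacobians; see also [LaS12], and [KT25] for orbifold versions of the invariant. The variety $Y$ is Battaglini's classical *harmonic line complex* [Dol12, §10.3]. Our contribution is to count the same divisors twice, once on $X$ and once on its quotient, and to apply this to the harmonic complex.

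Section 2 proves Theorem C, and Section 3 proves Theorem A and Corollary B. Appendix A is independent of the rest. It shortens the verification of the combined invariants that give [CKK25] its title. We do not treat the other results of that paper, such as the one on $X\times\mathbb P^1$.

## 2. Counting divisors on the quotient

### 2.1. A recap of classical results

The intermediate Jacobian $\mathrm J(X)$ of a smooth projective rational threefold is a principally polarized abelian variety (ppav) on which $\operatorname{Aut}(X)$ acts. It is zero when $\mathrm H^3(X,\mathbb Q)=0$. We use the following standard facts.

**(F1)** *Equivariant weak factorization* [AKMW02, AT19]. Let $G$ be finite. A $G$-birational map of smooth projective varieties is a composition of blowups along smooth $G$-invariant centers and inverses of such blowups. The intermediate varieties are smooth and projective.

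**(F2)** *Blowups* [CG72, Lemma 3.11]. Blowing up points does not change $\mathrm J(X)$. For a smooth, possibly disconnected, curve $Z\subset X$, there is an isomorphism of ppav's $\mathrm J(\mathrm{Bl}_ZX)\cong \mathrm J(X)\times \mathrm J(Z)$. These identifications come from pullback and Gysin maps, so they commute with automorphisms preserving the center.

**(F3)** *Unique decomposition* [CG72, §3], [Deb96]. A ppav is the product of a uniquely determined set of nonzero indecomposable principally polarized abelian subvarieties, which we call its *factors*. The Jacobian of a connected curve of positive genus is indecomposable.

**(F4)** *Two quadrics* [Rei72], [BW23, Proposition 4.3 and Theorem 4.5]. If the discriminant of a pencil of quadrics in $\mathbb P^m$ has $m+1$ distinct roots, its base locus is a smooth complete intersection. For $m=5$ this threefold is rational, and its intermediate Jacobian is, as a ppav, the Jacobian of a smooth connected curve of genus $2$.

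### 2.2. The two counts

For an irreducible surface $D$, let $q(D)$ be the irregularity $h^{1,0}$ of a smooth projective model. Pulling back $1$-forms shows that $q(D)\le q(D')$ whenever a surface $D'$ dominates $D$. For a proper closed subset $R$ of a threefold, let $N(R)$ be the number of two-dimensional irreducible components $D\subset R$ with $q(D)=2$.

**Definition 2.1.** Let $\varphi\colon V\dashrightarrow V'$ be a birational map of irreducible, possibly singular, threefolds. Choose a dense open set $U\subset V$ on which $\varphi$ is an open immersion, and put
$$c(\varphi):=N(V'\setminus\varphi(U))-N(V\setminus U).$$

Shrinking $U$ to $U'$ adds $N(U\setminus U')$ to both terms, so $c(\varphi)$ does not depend on $U$. Computing with a sufficiently small $U$ gives
$$c(\varphi'\circ\varphi)=c(\varphi')+c(\varphi),\qquad c(\varphi^{-1})=-c(\varphi).\tag{2.1}$$

**Definition 2.2.** Let a finite group $G$ act on a smooth projective rational threefold $X$. By (F3), it permutes the factors of $\mathrm J(X)$. For each orbit, let $B\subset\mathrm J(X)$ be the product of its members, and let $T_0B$ be the tangent space at the origin. Put
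$$n_G(X):=\#\{\text{orbits with }\dim (T_0B)^G=2\}.$$
For the trivial group we write $n(X)$. This is the number of factors of dimension $2$.

**Proposition 2.3.** *Let $\varphi\colon X\dashrightarrow X'$ be a $G$-birational map of smooth projective rational threefolds, and let $\bar\varphi\colon X/G\dashrightarrow X'/G$ be the induced map. Then*
$$c(\bar\varphi)=n_G(X')-n_G(X).$$

*Proof.* By (F1) and (2.1), we may assume that $X'=\mathrm{Bl}_ZX$ and that $\varphi$ is the inverse of the blowdown. Blowing up one orbit at a time, we may also assume that $G$ is transitive on the components of $Z$. Let $E$ be the exceptional divisor, so that $E/G$ is an irreducible surface. Taking $U=(X\setminus Z)/G$, we see that $c(\bar\varphi)$ is $1$ if $q(E/G)=2$, and $0$ otherwise.

If $Z$ consists of points or rational curves, the components of $E$ are rational, so $q(E/G)=0$. Also $\mathrm J(X')=\mathrm J(X)$ by (F2). Both sides vanish.

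Otherwise, (F2) and (F3) show that $\mathrm J(X')$ has exactly one new orbit of factors, whose product is $\mathrm J(Z)$. The fibers of $E/G\to Z/G$ are images of $\mathbb P^1$, so $E/G$ is birationally ruled over $Z/G$. Hence
$$\dim (T_0\mathrm J(Z))^G=\dim \mathrm H^1(Z,\mathcal O_Z)^G=\operatorname{genus}(Z/G)=q(E/G).$$
The new orbit is therefore counted by $n_G$ exactly when $q(E/G)=2$. ∎

### 2.3. An obstruction to linearizability

**Theorem 2.4.** *Let $X$ and $Y$ be smooth projective rational threefolds, let a finite cyclic group $G$ act on $X$, and let $\psi\colon X/G\dashrightarrow Y$ be birational. If there is a $G$-birational map $\varphi\colon\mathbb P^3\dashrightarrow X$ for some regular action on $\mathbb P^3$, then $n(Y)=n_G(X)+c(\psi)$.*

*Proof.* An element of finite order in $\mathrm{PGL}_4(\mathbb C)$ is diagonalizable. So we may assume that $G$ acts by translations on the coordinate torus $T\subset\mathbb P^3$. Then $T/G$ is again a three-dimensional torus, and an isomorphism $T\cong T/G$ gives a birational map $\theta\colon \mathbb P^3\dashrightarrow\mathbb P^3/G$. The complements of the two tori consist of planes and images of planes, so $c(\theta)=0$.

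Apply Proposition 2.3 with the trivial group to $\psi\circ\bar\varphi\circ\theta\colon\mathbb P^3\dashrightarrow Y$, and with the group $G$ to $\varphi$. Since $\mathrm J(\mathbb P^3)=0$, we obtain
$$n(Y)=c(\psi)+c(\bar\varphi)+c(\theta)=c(\psi)+n_G(X).\qquad∎$$

## 3. The hypersurface of multidegree $(1,1,1,1)$

Let $X\subset(\mathbb P^1)^4$ be a smooth hypersurface of multidegree $(1,1,1,1)$. Until Corollary 3.6, we assume that it is preserved by $\sigma=(12)(34)$ and put $G=\langle\sigma\rangle$.

### 3.1. The intermediate Jacobian and a normal form

The first lemma is well known.

**Lemma 3.1.** *The threefold $X$ is rational and $\dim\mathrm J(X)=1$. In particular, $n_G(X)=0$.*

*Proof.* Write the equation of $X$ as $sF_0+tF_1=0$, where $[s:t]$ is the last coordinate. Let $C=\{F_0=F_1=0\}\subset(\mathbb P^1)^3$. A relation $s\,dF_0+t\,dF_1=0$ at a point $p\in C$ would make $(p,[s:t])$ a singular point of $X$. So $C$ is a smooth curve and $X=\mathrm{Bl}_C(\mathbb P^1)^3$. As an intersection of two ample divisors, $C$ is connected, and it has genus $1$ by adjunction. Now apply (F2). ∎

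To a point $([u_1],[u_2],[u_3],[u_4])\in(\mathbb P^1)^4$ we attach the tensors
$$x=u_1\otimes u_3,\qquad y=u_2\otimes u_4$$
in $W=\mathbb C^2\otimes\mathbb C^2$. The formula
$$b(x,y)=\det(u_1,u_2)\det(u_3,u_4)\tag{3.1}$$
defines a nondegenerate symmetric bilinear form on $W$. The quadric $S=\{b(x,x)=0\}\subset\mathbb P(W)$ is the Segre surface. In this way $(\mathbb P^1)^4=S\times S$, and $\sigma(x,y)=(y,x)$.

The equation of $X$ becomes a bilinear form $\beta(x,y)=b(Ax,y)$, with $A\in\operatorname{End}(W)$. Since $\sigma$ preserves $X$, there is a sign $\varepsilon$ with
$$b(Ax,y)=\varepsilon\, b(x,Ay)\qquad\text{for all }x,y\in W.$$

**Lemma 3.2.** *In suitable coordinates on $W$,*
$$b(x,y)=\sum_{i=0}^3x_iy_i,\qquad \beta(x,y)=\sum_{i=0}^3\lambda_ix_iy_i,$$
*where $\lambda_0^2,\dots,\lambda_3^2$ are pairwise distinct.*

*Proof.* We first show that $A^2$ has no isotropic eigenvector. Suppose that $x$ is one. Put $y=Ax$ if $Ax\neq0$, and $y=x$ otherwise. Since $b(Ax,Ax)=\varepsilon b(x,A^2x)=0$, the vector $y$ is isotropic. In both cases $Ax\in\mathbb Cy$ and $Ay\in\mathbb Cx$. Thus $\beta(x,\cdot)$ vanishes on $y^\perp$, and $\beta(\cdot,y)$ vanishes on $x^\perp$. These are the tangent planes to $S$ at $y$ and $x$, so $(x,y)$ is a singular point of $X$, a contradiction.

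The operator $A^2$ is self-adjoint and its eigenvectors are not isotropic. Splitting them off one at a time gives an orthonormal eigenbasis. The eigenvalues are distinct, because every two-dimensional subspace contains a nonzero isotropic vector. Since $A$ commutes with $A^2$, it is diagonal in this basis. ∎

### 3.2. The quotient as a line complex

Let $p_{ij}=x_iy_j-x_jy_i$ be the Plücker coordinates of the line through two points $x,y\in\mathbb P(W)$. Define $Y\subset\mathbb P^5$ by the two equations
$$P:=p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}=0,\qquad H:=\sum_{i<j}(\lambda_i+\lambda_j)p_{ij}^2=0.$$
The first cuts out the Grassmannian of lines in $\mathbb P(W)$. Expanding $H=\sum_{i,j}\lambda_i(x_iy_j-x_jy_i)^2$ gives
$$H(x\wedge y)=\beta(x,x)\,b(y,y)+\beta(y,y)\,b(x,x)-2\beta(x,y)\,b(x,y).\tag{3.2}$$

**Lemma 3.3.** *The variety $Y$ is a smooth rational threefold with $n(Y)=1$.*

*Proof.* The matrix of $H+2tP$ consists of three $2\times2$ blocks. Its determinant is $\prod_{k=1}^3(\mu_k-t^2)$, where
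$$\mu_1=(\lambda_0+\lambda_1)(\lambda_2+\lambda_3),\quad \mu_2=(\lambda_0+\lambda_2)(\lambda_1+\lambda_3),\quad \mu_3=(\lambda_0+\lambda_3)(\lambda_1+\lambda_2).$$
We have $\mu_1-\mu_2=(\lambda_0-\lambda_3)(\lambda_2-\lambda_1)$, and the other differences are obtained by permuting indices. By Lemma 3.2, the $\mu_k$ are nonzero and distinct. So the determinant has six distinct roots, and (F4) and (F3) give the result. ∎

**Lemma 3.4.** *The map $(x,y)\mapsto x\wedge y$ induces a birational map $\psi\colon X/G\dashrightarrow Y$ with $c(\psi)=0$.*

*Proof.* Let $X^\circ\subset X$ be the open set where $b(x,y)\ne0$. It is nonempty, since $X$ is neither of the two divisors on which (3.1) vanishes. Let $Y^\circ\subset Y$ be the open set of lines that meet $S$ in exactly two points.

Two points $x,y\in S$ span a line meeting $S$ in exactly two points if and only if $b(x,y)\neq0$. By (3.2), this line belongs to $Y$ if and only if $\beta(x,y)=0$. Hence $X^\circ/G\to Y^\circ$ is a bijective morphism. Since $Y^\circ$ is smooth, it is an isomorphism by Zariski's main theorem. It remains to see that neither complement contains a surface of irregularity $2$.

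*The complement in $X/G$.* By (3.1), the set $X\setminus X^\circ$ is the union of $X\cap\{[u_1]=[u_2]\}$ and $X\cap\{[u_3]=[u_4]\}$. Each is a divisor in $(\mathbb P^1)^3$ of multidegree $(2,1,1)$, up to order. A form of multidegree $(2,0,0)$ is reducible, so every irreducible component has degree $1$ in some factor. It therefore projects birationally onto $\mathbb P^1\times\mathbb P^1$, and its image in $X/G$ has $q=0$.

*The complement in $Y$.* The lines contained in $S$ form two curves in the Grassmannian. Any other line of $Y\setminus Y^\circ$ is tangent to $S$ at a point $x$ and contains a point $y\notin S$. Then $b(x,x)=b(x,y)=0$ and $b(y,y)\neq0$, so (3.2) forces $\beta(x,x)=0$. Thus $x$ lies on
$$\Gamma=\Big\{\sum x_i^2=\sum\lambda_ix_i^2=0\Big\}\subset\mathbb P^3.$$
This is a smooth elliptic quartic, because the $\lambda_i$ are distinct. Any surface in $Y\setminus Y^\circ$ is therefore dominated by the $\mathbb P^1$-bundle $\mathbb P(T_S|_\Gamma)$ over $\Gamma$, and has $q\le1$. ∎

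### 3.3. Non-linearizability

**Theorem 3.5.** *The threefold $X$ is not $G$-birational to $\mathbb P^3$ with any regular $G$-action.*

*Proof.* By Lemmas 3.1, 3.3 and 3.4, we have $n_G(X)=0$, $n(Y)=1$ and $c(\psi)=0$. The equality of Theorem 2.4 fails. ∎

The corollary is deduced as in [CKK25].

**Corollary 3.6.** *Let $G<\mathcal S_4$ be any group of permutations of the factors that preserves $X$. Its action on $X$ is linearizable if and only if it fixes an index.*

*Proof.* If $G$ fixes an index, forgetting that factor gives a $G$-birational map $X\to(\mathbb P^1)^3$. The group permutes the coordinates of the open set $\mathbb A^3\subset(\mathbb P^1)^3$, and this action extends linearly to $\mathbb P^3$.

If $G$ fixes no index, it contains a double transposition. Indeed, with two orbits of length $2$, it is conjugate to $\langle(12)(34)\rangle$ or $\langle(12),(34)\rangle$. If it is transitive, it has a subgroup of order $4$, which meets the alternating group nontrivially. After renumbering the factors, Theorem 3.5 applies. ∎

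**Remark 3.7.** The genus $2$ curve attached to $Y$ is $s^2=\prod_k(\mu_k-t^2)$. It is bielliptic, so $\mathrm J(Y)$ is isogenous to a product of elliptic curves. It is thus essential that the factors in Definition 2.2 are taken as ppav's and not up to isogeny.

## Appendix A. The combined invariants

Theorems 3.6 and 3.7 of [CKK25] are proved there by examining ten types of blowup. A four-case version for a classical analogue appears in [KT26]. Here we condense the case analysis into one count of ranks.

These two statements are about atoms, so this appendix uses two basic properties of atoms from [Iri23, KKPY25].

- Blowing up a smooth center of codimension $r$ adds $r-1$ copies of its atoms, compatibly with automorphisms.
- A connected variety with nef canonical class has a single atom.

It follows that a $G$-orbit $Z$ of curves of positive genus has a single $G$-atom, with cohomology $\mathrm H^*(Z)$. Indeed, the eigenvalues of its components agree at a $G$-invariant parameter.

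Let $G=\mathbb Z/p$, with $p$ prime, act generically freely on a smooth projective threefold $X$, and fix $\mathsf g\ge2$. Let $\mathcal C$ be the class of all smooth connected projective curves of genus $\mathsf g$ (respectively, of those whose Jacobian is isogenous to that of a given such curve $C_0$). Let $a(X)$ count the $G$-atoms of $X$ with trivial $G$-action and Hodge polynomial $\mathsf gt^{-1}+2+\mathsf gt$ (respectively, with trivial $G$-action and the same representation of the Hodge group as $\mathrm H^*(C_0,\overline{\mathbb Q})$). Finally, put
$$w(X)=\sum_F\dim F,$$
where $F$ runs over the components of $X^G$ birational to $C$ or to $C\times\mathbb P^1$ for some $C\in\mathcal C$.

**Theorem A.1** ([CKK25]). *The number $a(X)-w(X)$ is a $G$-birational invariant.*

*Proof.* By (F1), it suffices to blow up a smooth center $Z$ whose components form one orbit. We show that $a$ and $w$ both increase by $1$ if $Z$ is a pointwise fixed curve in $\mathcal C$, and are unchanged otherwise.

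Points and rational curves have no odd cohomology, so they do not contribute to $a$. The atom $\mathrm H^*(Z)$ of any other center is counted exactly when $Z$ is connected, belongs to $\mathcal C$, and has trivial action on $\mathrm H^1(Z)$. For the isogeny version, note that rational representations isomorphic over $\overline{\mathbb Q}$ are isomorphic over $\mathbb Q$. Since $\mathsf g\ge2$, trivial action on $\mathrm H^1(Z)$ means that $Z$ is pointwise fixed.

For $w$, only fixed components contained in $Z$ or in the exceptional divisor matter, since the others correspond birationally. If $Z^G$ is finite, these components are points or projective spaces and do not contribute. Otherwise $Z$ is a pointwise fixed curve. Split its normal bundle into eigenbundles $\mathcal N_\chi$ of ranks $r_\chi$, so that $\sum r_\chi=2$ and $r_0\le1$. The new components are the nonempty $\mathbb P(\mathcal N_\chi)$ with $\chi\ne0$, which are birational to $Z\times\mathbb P^{r_\chi-1}$. The curve $Z$ is lost as a component exactly when $r_0=0$. So $w$ changes by
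$$(2-r_0)-(1-r_0)=1$$
if $Z\in\mathcal C$, and by $0$ otherwise. ∎
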